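\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\rH}{r_{\rm H}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cN}{{\cal N}}

\begin{document}

\title{\Large\bf Hidden singularities and charge screening\\ in arbitrarily modified self-dual gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the spherically symmetric, asymptotically flat, charged solutions of Krasnov's modified self-dual gravity, in which the cosmological constant becomes a function $\Phi$ of the Weyl curvature. For quadratic $\Phi$, Ishibashi and Speziale found numerically that charge is screened or anti-screened, and that true singularities appear never to be naked. We prove both statements and extend them to general smooth $\Phi$. The field equations reduce to a planar flow that is regular at the `non-metric singularities', and every solution ends in one of three ways. This gives a necessary and sufficient condition on $\Phi$ for the absence of naked singularities at all masses and charges. Every non-trivial polynomial modification satisfies it. We also prove that increasing $\Phi$ strictly lowers the mass of a black hole of given radius and charge, which establishes screening without any expansion in the coupling. In the quadratic theory we classify all solutions and find that screening saturates. For every positive coupling the supremum of $|Q|/M$ over black holes is the same number, and it lies between $1.32$ and $1.36$.
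\end{abstract}

\tableofcontents

%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%

Most modifications of general relativity add propagating degrees of freedom. An exception arises in Pleba\'nski's formulation \cite{Plebanski,CDJM}, whose basic field is a triple of self-dual 2-forms. There the cosmological constant can be replaced by any function $\Phi$ of the Weyl curvature, and the theory still has two degrees of freedom \cite{Krasnov,Bengtsson}. The metric is then a derived object, defined up to a conformal factor.

\medskip
Krasnov and Shtanov \cite{KS} solved the spherically symmetric vacuum equations by quadratures. They found \emph{non-metric singularities}, surfaces at which the metric degenerates while the fundamental fields stay regular. A similar mechanism was later found in Bianchi~I cosmology \cite{HKS}.

Ishibashi and Speziale \cite{IS} added a Maxwell field. They integrated the equations numerically for $\Phi=A\beta^2/2$, where $\beta$ measures the Weyl curvature, and reached two main conclusions. First, a black hole can carry more charge than in general relativity if $A>0$, and less if $A<0$. Second, at any charge the true singularity seems either to be non-timelike and behind a non-metric singularity, or to lie behind a Killing horizon. Their integration stops at one of the two kinds of non-metric singularity, so for $A<0$, and for small charge when $A>0$, the true singularity was not reached. A different coupling to electromagnetism was studied in \cite{TKS}. We know of no proof of either conclusion, and of no global result on charged solutions with general $\Phi$.

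\medskip
In this paper we settle both questions, for general $\Phi$. We continue the charged solutions through the non-metric singularities and show that $\beta$ has at most one extremum. We then determine exactly which theories have no naked singularities. Screening follows from a comparison theorem between different theories. The same theorem gives a condition for the extremal charge-to-mass ratio to be monotonic in the charge. Shifts of this ratio are usually computed perturbatively \cite{KMP}. Exact monotonicity is known for causal non-linear electrodynamics coupled to Einstein gravity \cite{Abe,RT}; here it is gravity that is modified.

\medskip
For the quadratic theory we obtain more. The critical charge that separates the two kinds of interior seen in \cite{IS} is proportional to $(AM^4)^{1/6}$, and we bound the coefficient between $0.795$ and $0.805$. Screening has a ceiling independent of $A$. Some charged black holes are lighter than every neutral one, so the growth of the minimal mass with charge reported in \cite{IS} does not persist to all charges.

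\medskip
Section \ref{SecTheory} recalls the theory, and Section \ref{SecSph} reduces the spherical equations to a flow. Sections \ref{SecSing} and \ref{SecScreen} treat singularities and screening for general $\Phi$. Section \ref{SecQuad} is devoted to the quadratic case, and Section \ref{SecSum} collects the results. We use geometrised Gaussian units.

%%%%%%%%%%%
\section{Modified Pleba\'nski gravity with Maxwell field}\label{SecTheory}
%%%%%%%%%%%

The gravitational fields are a triple of 2-forms $B^i$, a connection $\omega^i$ with curvature $F^i$, and a symmetric traceless matrix $\Psi_{ij}$. The Maxwell field $\cF$ is coupled through an auxiliary field $\varphi_i$ \cite{CDJM}. The action of \cite{IS} is
\begin{align}
S={}&\frac1{8\pi}\int\Big[B^i\wedge F_i+\frac12\big(\Psi_{ij}+\Phi(\Psi)\delta_{ij}\big)B^i\wedge B^j\Big]\nonumber\\
&+\frac1{2\pi}\int\Big[\varphi_iB^i\wedge\cF-\frac12\varphi_i\varphi_jB^i\wedge B^j\Big],
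\end{align}
and its field equations are
\begin{subequations}\label{full}
\begin{align}
&d_\omega B^i=0,\qquad F^i+(\Psi^i{}_j+\Phi\delta^i{}_j)B^j=-4\varphi^i(\cF-\varphi_jB^j),\label{fullF}\\
&B^i\wedge B^j-\tfrac13\delta^{ij}B^k\wedge B_k=-\frac{\partial\Phi}{\partial\Psi_{ij}}\,B^k\wedge B_k,\\
&B^i\wedge(\cF-\varphi_jB^j)=0,\qquad d(\varphi_iB^i)=0.\label{fullM}
\end{align}
\end{subequations}
We work in the non-degenerate sector $B^i\wedge B_i\ne0$.

In spherical symmetry $\Psi$ has eigenvalues $(\beta,\beta,-2\beta)$, and $\Phi$ is a function of $\beta$. Throughout, $\Phi$ is smooth on $\mathbb R$ and
\begin{equation}\label{hyp}
\Phi(0)=\Phi'(0)=0 .
\end{equation}
This says that the theory reduces to general relativity with $\Lambda=0$ at small curvature. A prime denotes the derivative with respect to the argument.

%%%%%%%%%%%
\section{Spherically symmetric spacetime}\label{SecSph}
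%%%%%%%%%%%

\subsection{Field equations}

Let $r$ be the area radius and $Q$ the electric charge, and set
\begin{equation}
p=r^2,\qquad u=\frac{Q^2}{p^2},\qquad h=\beta+\Phi,\qquad k=2\beta-\Phi,\qquad c^2=\frac{k'}{2h'} .
\end{equation}
Note that $h+k=3\beta$. We use the spherical SU(2) basis of \cite{KS,IS}, in which $B^i\wedge B_i=B^0\wedge B^0-4B^+\wedge B^-$ and
\begin{align*}
F^0&=d\omega^0+2\omega^-\wedge\omega^+, & d_\omega B^0&=dB^0+2(\omega^-\wedge B^+-\omega^+\wedge B^-),\\
F^\pm&=d\omega^\pm\pm\omega^0\wedge\omega^\pm, & d_\omega B^\pm&=dB^\pm\pm(\omega^0\wedge B^\pm-\omega^\pm\wedge B^0).
\end{align*}
Put $\zeta_\pm=d\theta\mp i\sin\theta\,d\phi$ and $\vol=\sin\theta\,d\theta\wedge d\phi$. Written without choosing coordinates on the two-dimensional space of spheres, the ansatz of \cite{IS} is
\begin{equation}\label{ansatz}
\begin{aligned}
B^\pm&=\tfrac12e_\pm\wedge\zeta_\pm, & B^0&=\Omega+ip\,\vol, & \cF&=Q\,\Omega/p,\\
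\omega^\pm&=-\tfrac12P_\pm\zeta_\pm, & \omega^0&=\varpi-i\cos\theta\,d\phi,\quad & \varphi^0&=Q/2p,\quad\varphi^\pm=0 .
\end{aligned}
\end{equation}
Here $P_\pm$ are functions, $e_\pm$ and $\varpi$ are 1-forms, and $\Omega$ is a 2-form on that space. All are real, so the Lorentzian reality conditions hold. The Maxwell equations \eqref{fullM} are satisfied. Using $\zeta_-\wedge\zeta_+=-2i\,\vol$, the remaining equations become
\begin{subequations}\label{red}
\begin{align}
dP_\pm\pm P_\pm\varpi&=h\,e_\pm,\label{ra}\\
dp&=P_+e_-+P_-e_+,\label{rb}\\
de_\pm\pm\varpi\wedge e_\pm&=\mp P_\pm\Omega,\label{rc}\\
d\varpi&=(k-u)\,\Omega,\label{rd}\\
P_+P_-&=w\equiv1-p\,(k+u),\label{re}\\
h'\,e_+\wedge e_-&=k'p\,\Omega .\label{rf}
\end{align}
\end{subequations}
Moreover $B^i\wedge B_i=2i(p\,\Omega+e_+\wedge e_-)\wedge\vol$. The residual gauge freedom multiplies $P_\pm,e_\pm$ by $\lambda^{\pm1}$ and shifts $\varpi$ by $-d\lambda/\lambda$.

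\subsection{Birkhoff's theorem}

Consider the planar flow
\begin{equation}\label{flow}
\dot\beta=3\beta-u,\qquad \dot p=-k'p,\qquad\text{so that}\qquad \dot u=2k'u ,
\end{equation}
where a dot is $d/ds$. It is smooth whether or not $h'$ or $k'$ vanishes.

\begin{theorem}\label{ThB}
Take any solution of \eqref{flow} and put $\chi=e^{-3s}/p$. In coordinates $(v,s)$, the fields
\begin{equation}\label{sol}
\begin{gathered}
P_+=1,\qquad P_-=w,\qquad e_+=\chi\,dv,\\
e_-=dp-we_+,\qquad \varpi=he_+,\qquad \Omega=-de_+
\end{gathered}
\end{equation}
form a smooth non-degenerate solution of \eqref{red}. Conversely, every non-degenerate solution has this form, up to gauge, near any point where $P_+\neq0$ and $(\beta,p)$ is not a rest point of \eqref{flow}.
\end{theorem}

The case $P_-\neq0$ is the time reverse. The gauge used below is the standard one for integrating two-dimensional dilaton gravity \cite{GKV,GRZ}.

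\begin{proof}
Fix $P_+=1$ and write $\alpha=e_+$. Equation \eqref{rb} and the upper equations \eqref{ra}, \eqref{rc} give the second line of \eqref{sol}. The lower equation \eqref{ra} becomes
\begin{equation}\label{dw}
dw=h\,dp,
\end{equation}
and it implies the lower equation \eqref{rc}. With \eqref{re}, equations \eqref{dw}, \eqref{rd} and \eqref{rf} read
\begin{gather*}
k'p\,d\beta+(3\beta-u)\,dp=0,\\
h'\,d\beta\wedge\alpha+(3\beta-u)\,d\alpha=0,\qquad h'\,dp\wedge\alpha-k'p\,d\alpha=0 .
\end{gather*}
Away from rest points, the first says that $(\beta,p)$ takes its values on a single orbit of \eqref{flow}. The flow parameter $s$ is thus a smooth function on the space of spheres. The other two equations then reduce to $d\alpha+h'\,ds\wedge\alpha=0$. Since $\dot\chi=-h'\chi$, this is $d(\alpha/\chi)=0$, so $\alpha=\chi\,dv$. Finally,
\begin{equation}\label{volume}
B^i\wedge B_i=-2i\,d\vartheta\wedge\vol,\qquad \vartheta=p\,\alpha=e^{-3s}dv .
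\end{equation}
Non-degeneracy therefore means that $(v,s)$ are coordinates. Read backwards, the computation shows that \eqref{sol} is a solution.
\end{proof}

From now on a \emph{solution} means \eqref{sol} on a maximal orbit of \eqref{flow}.

\subsection{Metric singularities}

The representative of the conformal metric used in \cite{IS} is
\begin{equation}
g=\frac{\chi^2w}{c^2p}\,dv^2-2\,dv\,d\chi-p\,(d\theta^2+\sin^2\theta\,d\phi^2).
\end{equation}
In their notation $w=1/g_*^2$ and $\chi=rf_*g_*$, and eliminating $s$ from \eqref{flow} gives their radial equations. We keep their terminology.
\begin{itemize}
\item A \emph{Killing horizon} is a zero of $w$.
\item A \emph{non-metric singularity} is a zero of $k'=2-\Phi'$ (type (1)) or of $h'=1+\Phi'$ (type (2)).
\item A \emph{true singularity} is an end of the orbit at which $|\beta|\to\infty$.
\end{itemize}
Theorem \ref{ThB} shows that the fundamental fields are regular wherever an orbit meets a non-metric singularity, as was anticipated in \cite{IS}. The surfaces of constant $s$ are timelike where $w/c^2>0$ and spacelike where $w/c^2<0$. We write $I=(\beta_-,\beta_+)$ for the largest interval around $0$ on which $h'$ and $k'$ are both positive.

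It is convenient to work with $N=1-w$. By \eqref{re} and \eqref{dw},
\begin{equation}\label{N}
\dot N=h\,k'p,\qquad\qquad N=|Q|\,\frac{k+u}{\sqrt u}\quad(Q\neq0).
\end{equation}

\subsection{On asymptotic flatness}\label{SecAF}

Write $w=1-2m/r+Q^2/r^2$. A solution is asymptotically flat if it has an end with $r\to\infty$, $\beta\to0$ and $m$ bounded. Near $\beta=0$ the function $k$ is invertible, and with $z=1/r$ equations \eqref{re} and \eqref{dw} become
\begin{equation}\label{mass}
\frac{dm}{dz}=\frac{3\,\Phi(\beta)}{2z^4},\qquad \beta=k^{-1}\big(2mz^3-2Q^2z^4\big).
\end{equation}
By \eqref{hyp} the right-hand side is smooth at $z=0$. Hence \emph{for every real $M$ and $Q$ there is exactly one asymptotically flat solution with $m\to M$}, and it depends smoothly on $(M,Q)$. This supplies the uniqueness part of Birkhoff's theorem, which was left open in \cite{IS}.

Infinity is at $s=-\infty$, and we normalise $s$ by $re^s\to1$. Then
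\begin{equation}\label{asy}
e^{-3s}\beta=M-\int_{-\infty}^se^{-3s'}u\,ds',\qquad e^{-4s}u\to Q^2 .
\end{equation}
In the $(\beta,u)$ plane these solutions leave the origin, which is a source with eigenvalues $3$ and $4$. Conversely, every orbit leaving the origin has $u=O(e^{4s})$, so it obeys \eqref{asy} for some $M$ and is asymptotically flat. We shall use three further facts.

\begin{itemize}
\item[(F1)] For $Q\ne0$, once $\beta\le0$ it becomes negative and decreases to $-\infty$. By \eqref{asy} this happens whenever $M\le0$. By continuity in \eqref{mass} it also happens for small $M>0$, with $\beta<\beta_+$ throughout.
\item[(F2)] The scaling $(p,Q,M)\to(\lambda^2p,\lambda^2Q,\lambda^3M)$ preserves the orbit in the $(\beta,u)$ plane and multiplies $N$ by $\lambda^2$. For $M>0$ and $Q\neq0$ the orbits are therefore labelled by $\kappa=M^4/Q^6=\lim\beta^4/u^3$. Near the origin, orbits of larger $\kappa$ lie lower.
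\item[(F3)] If a backward half-orbit stays in a compact set on which $k'>0$, it tends to the origin. Indeed $u\to0$ exponentially, and then $\beta\to0$ by the first equation \eqref{flow}.
\end{itemize}
All solutions below are asymptotically flat.

%%%%%%%%%%%
\section{True singularities for general $\Phi$}\label{SecSing}
%%%%%%%%%%%

\subsection{The three possible interiors}

For $Q=0$ we have $\beta=Me^{3s}$, which is the solution of \cite{KS}. With charge, $\Phi$ might be expected to produce arbitrarily complicated behaviour, but it does not.

\begin{theorem}\label{ThEnds}
For $Q\ne0$, $\beta$ has at most one critical point, and this is a maximum. At the inner end of the solution, $\beta$ tends to $+\infty$, to $-\infty$, or to a positive root of $\Phi'=2$. Each such root is the limit for at most one value of $\kappa$.
\end{theorem}

\begin{proof}
In the coordinates $(\beta,\ln u)$ the flow has divergence $3$. Hence no compact region of positive area in $u>0$ is forward invariant. This is Dulac's argument, and we use it twice. By (F1) we may take $M>0$, so that initially $\dot\beta>0$.

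Where $\dot\beta=0$ we have $\ddot\beta=-2k'u$. This is non-zero, since the orbit is not a rest point. Suppose $\dot\beta$ has two zeros, the first two being $s_1<s_2$. Then $0<\beta(s_2)<\beta(s_1)$, so $\beta(s_0)=\beta(s_2)$ for some $s_0<s_1$. From $s_0$ to $s_1$ the orbit moves to the right below the line $u=3\beta$, and from $s_1$ to $s_2$ it returns above that line. Close it with the vertical segment at $\beta=\beta(s_2)$. Below its top end this segment has $u<3\beta$, so the flow crosses it inwards. The enclosed region is forward invariant, which is impossible.

Thus $\beta$ is eventually monotonic. Suppose it has a finite limit $\beta_*$. Then $\ln u$ has bounded derivative, so the orbit exists for all $s$. Also $\int_s^{s+1}u\to3\beta_*$, so $u$ is bounded. Hence $\ddot\beta$ is bounded, $\dot\beta\to0$, and $(\beta,u)\to(\beta_*,3\beta_*)$. This limit is a rest point. It is not the origin, which is a source, so $\beta_*>0$ and $k'(\beta_*)=0$.

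Suppose finally that two orbits tend to this point. Each crosses the line $\beta=\beta_*/2$ exactly once, below $u=3\beta$. Together with the segment between the two crossings they again bound a forward invariant region.
\end{proof}

\subsection{A criterion for censorship}

Call a true singularity \emph{exposed} if the solution has no Killing horizon and no non-metric singularity. Call it \emph{censored} if the solution has a Killing horizon, or if the surfaces of constant $s$ near the singularity are spacelike. A censored singularity without a horizon has $c^2<0$ nearby, so it lies behind a non-metric singularity. Being censored is therefore the alternative proposed in \cite{IS}, and it is stronger than not being exposed. For $\beta>0$ define
\begin{equation}
\cN(\beta)=(2\beta-\Phi)\,\exp\Big(-\int_1^\beta\frac{2-\Phi'(b)}{3b}\,db\Big).
\end{equation}
For the vacuum solution with $M>0$, $N$ is a positive multiple of $\cN$.

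\begin{theorem}\label{ThCens}
\emph{(a)} No solution, of any mass and charge, has an exposed singularity if and only if both of the following hold:
\begin{itemize}
\item[$(-)$] $\Phi'$ takes the value $-1$ or $2$ at some $\beta<0$;
\item[$(+)$] $\Phi'$ takes the value $-1$ or $2$ at some $\beta>0$, or $\sup\cN=\infty$.
\end{itemize}
\emph{(b)} Assume $\Phi'\ne-1,2$ for large $|\beta|$. All true singularities, at all masses and charges, are censored if and only if both of the following hold:
\begin{itemize}
\item[$(-)$] $\Phi'\notin[-1,2]$ for large negative $\beta$;
\item[$(+)$] $\Phi'\notin[-1,2]$ for large positive $\beta$, or $\sup\cN=\infty$.
\end{itemize}
In either case, if a condition fails there is a counterexample with $M>0$.
\end{theorem}

\begin{proof}
We treat (a) and (b) together, recalling that $c^2>0$ exactly when $-1<\Phi'<2$.

Assume the conditions, and suppose a singularity is exposed in case (a), or uncensored in case (b). Then $N<1$ everywhere and $c^2>0$ near the singularity. By $(-)$ we must have $\beta\to+\infty$, and then $(+)$ gives $\sup\cN=\infty$. For $Q=0$ this contradicts $N<1$. For $Q\neq0$, note that $\cN$ is bounded near $\beta=0$, and that its exponential factor eventually decreases because $k'>0$. So $k\to\infty$, and \eqref{N} gives
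\begin{equation}\label{amgm}
N\ge2|Q|\sqrt k\to\infty ,
\end{equation}
which is again a contradiction.

Now suppose $(-)$ fails. By (F1) there is a charged solution with $M>0$ on which $\beta<\beta_+$ and $\beta\to-\infty$. Beyond some $s_0$ we have $\dot\beta<0$ and $h',k'>0$, so $h$ and $p$ both decrease. Integrating $\dot N=-h\dot p$ gives
\[
N\le N(s_0)+p(s_0)\max\{h(s_0),0\}\qquad(s\ge s_0).
\]
So $N$ is bounded above, and by (F2) we can rescale until $N<1$ everywhere. The singularity is then timelike and there is no horizon. In case (a), moreover, $\beta\in I$ throughout.

If $(+)$ fails, a vacuum solution of small positive mass has the same properties.
\end{proof}

General relativity fails $(-)$. Any non-zero polynomial obeying \eqref{hyp} has $|\Phi'|\to\infty$ at both ends. Hence \emph{in every polynomial modification all true singularities are censored}.

\subsection{Horizons at arbitrarily large charge}

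In these theories an overcharged solution always has a Killing horizon.

\begin{theorem}\label{ThHor}
Let $|\Phi'|\to\infty$ as $\beta\to-\infty$. On every charged solution with $\beta\to-\infty$ we have $w\to-\infty$, so there is a Killing horizon. This covers all $M\le0$ and, for each $M>0$, all sufficiently large $|Q|$.
\end{theorem}

\begin{proof}
If $k'\to-\infty$ then $k\to+\infty$, and \eqref{amgm} applies. If $k'\to+\infty$, put $b=-\beta$ and $q=u/b$. Then
\[
\frac{du}{db}=\frac{2k'q}{3+q},\qquad b\,\frac{dq}{db}=q\Big(\frac{2k'}{3+q}-1\Big).
\]
Fix $L>0$. Once $k'\ge3+L$, we have $b\,dq/db\ge q$ whenever $q\le L$, so eventually $q\geq L$. Thus $q\to\infty$ and $du/db\sim2k'=-2\,dk/db$. It follows that $u\sim-2k\to\infty$ and $N\sim|Q|\sqrt u/2\to\infty$. The last statement follows from (F1) and (F2).
\end{proof}

%%%%%%%%%%%
\section{Charge screening for general $\Phi$}\label{SecScreen}
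%%%%%%%%%%%

\subsection{Extremal black holes}

A solution is a \emph{black hole} if $w$ has a zero and $\beta\in I$ up to and including the first zero, $r=\rH$. At that zero $dw/dp=h\ge0$, so $\beta_{\rm H}\ge0$. Hence $M>0$, and $\beta>0$ outside the horizon (by (F1) if $Q\ne0$). The horizon condition is
\[
1=\rH^2\,k(\beta_{\rm H})+Q^2/\rH^2 .
\]
Therefore \emph{in every theory $\rH\ge|Q|$, with equality exactly when the horizon is degenerate}.

An extremal black hole is thus an orbit that runs from the origin to the point $(0,u_0)$, $u_0=1/Q^2$, with $\beta\in I$. The set of such $u_0$ is open and contains all small values, because the origin is a source. With any value it contains all smaller ones: their backward orbits are trapped between the given orbit and the $u$-axis, and (F3) applies. So there is a $Q_{\min}\geq0$ such that an extremal black hole of charge $Q$ exists exactly for $|Q|>Q_{\min}$, and it is unique. We call its mass $M_{\rm ext}(Q)$.

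\subsection{Comparing theories}

\begin{theorem}\label{ThComp}
Let $\Phi_1<\Phi_2$ at all $\beta>0$ in $I_1\cap I_2$. If the two theories have black holes with the same $\rH$ and $Q$, then $M_2<M_1$.
\end{theorem}

\begin{proof}
In the exterior of the $j$-th black hole, \eqref{dw} reads
\[
\frac{dw_j}{dp}=H_j(K_j),\qquad K_j=\frac{1-w_j}{p}-u>0,\qquad H_j(K)=3k_j^{-1}(K)-K,
\]
with the inverse taken on $I_j$. We have $H_1<H_2$ at every $K>0$ where both are defined. Otherwise $K=k_1(\beta_1)=k_2(\beta_2)$ with $0<\beta_2\le\beta_1$, whereas $k_1(\beta_1)\ge k_1(\beta_2)>k_2(\beta_2)$.

Put $D=w_2-w_1=p(K_1-K_2)$ and $K=\min(K_1,K_2)$. Both $H_j$ are defined at $K$, and
\[
\frac{dD}{dp}+\frac{L}{p}\,D=H_2(K)-H_1(K)>0 .
\]
Here $L$ is the average of $H_j'$ between $K_1$ and $K_2$, for the index $j$ with the larger $K_j$. It is locally bounded. At infinity $L=\frac12+O(p^{-3/2})$, since $H_j'=h_j'/k_j'$. The integrating factor $\exp\int L\,dp/p$ is therefore asymptotic to a positive multiple of $r$. Its product with $D$ vanishes at the horizon and strictly increases. Hence $2(M_1-M_2)=\lim rD>0$.
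\end{proof}

We draw two consequences. The conditions on $\Phi$ are needed only for $0<\beta<\beta_+$.

\medskip\noindent
\emph{Sign of the screening.} Compare with Reissner--Nordstr\"om, which exists for every $\rH\ge|Q|$ and has mass $\frac12(\rH+Q^2/\rH)$. If $\Phi>0$, every extremal black hole has $|Q|>M$. If $\Phi<0$, every black hole has $|Q|<M$.

\medskip\noindent
\emph{Monotonicity.} Measure lengths in units of $|Q|$. The extremal black hole becomes the one of unit charge and radius in the theory $\Phi_Q(\beta)=Q^2\Phi(\beta/Q^2)$. If $\Phi/\beta$ is strictly increasing, then $\Phi_Q$ strictly decreases with $|Q|$, so $M_{\rm ext}/|Q|$ strictly increases with $|Q|$. If $\Phi/\beta$ is strictly decreasing, so is $M_{\rm ext}/|Q|$.

\medskip
In these units \eqref{mass} is posed on $0\le z\le1$ with $m(1)=1$, and it depends smoothly on $Q^{-2}$. At $Q^{-2}=0$ its solution is $m=1$, $\beta=z^3(1-z)$. For $\Phi=a\beta^n+O(\beta^{n+1})$, one integration gives
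\begin{equation}\label{largeQ}
\frac{M_{\rm ext}}{|Q|}=1-\frac{3a}{2}\,\frac{n!\,(3n-4)!}{(4n-3)!}\;Q^{2-2n}+O(Q^{-2n}).
\end{equation}

\subsection{Anti-screening without spherical symmetry}

The bound $|Q|\le M$ for negative $\Phi$ does not depend on the symmetry. Consider any solution of \eqref{full} with a moment of time symmetry. By this we mean a hypersurface on which $\cF$ pulls back to zero, $\varphi^i$ is real, $B^i=\frac i2\epsilon^i{}_{jk}e^j\wedge e^k$ for a real coframe $e^i$, and $i\omega^i$ is the spin connection of $e^i$. The static slices of our black hole exteriors are examples.

On such a surface $F^i=-G^i{}_jB^j$, where $G_{ij}$ is the Einstein tensor of $\gamma=e^i\otimes e_i$. With $E_i=2\varphi_i$, equation \eqref{fullF} becomes $-G_{ij}+\Psi_{ij}+\Phi\delta_{ij}=E_iE_j$. In particular $\Psi$ is real. The trace of this equation and \eqref{fullM} give
\[
R(\gamma)=2|E|^2-6\Phi,\qquad {\rm div}\,E=0 .
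\]
The positive mass theorem with charge \cite{GHHP,DG} states that $M\ge|Q|$ for complete, strongly asymptotically flat data $(\gamma,E)$, with compact minimal boundary or none, provided $R\ge2|E|^2$ and ${\rm div}\,E=0$. So $M\ge|Q|$ holds for all such data whenever $\Phi\le0$ on real $\Psi$. This includes the quadratic theory with $A<0$.

%%%%%%%%%%%
\section{Charged black holes: Quadratic case}\label{SecQuad}
%%%%%%%%%%%

Now let $\Phi=A\beta^2/2$ and $Q\neq0$. By Section \ref{SecScreen}, $M_{\rm ext}/|Q|$ is strictly monotonic, and
$M_{\rm ext}=|Q|-A/(40|Q|)+O(|Q|^{-3})$.
With $y=A\beta$ and $U=Au$ the flow contains no parameter:
\begin{equation}\label{quad}
\dot y=3y-U,\qquad\dot U=2(2-y)\,U .
\end{equation}
The non-metric singularities are at $y=2$ and $y=-1$, and $\dot N$ has the sign of $\beta(2+y)(2-y)$. For $M>0$ we label orbits by $\sigma=|A|M^4/Q^6$.

\subsection{Positive branch}

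For $A>0$, the only rest point besides the origin is the saddle $(2,6)$. Its eigenvalues are $-\mu$ and $3+\mu$, where
\[
\mu=\tfrac12(\sqrt{57}-3),\qquad \tfrac94<\mu<\tfrac{12}5 .
\]
The stable and unstable directions have slopes $dU/dy=3+\mu$ and $-\mu$. One stable branch lies in the triangle $0<U<3y$, $y<2$, which is backward invariant. By (F3) it comes from the origin, and we call its label $\sigma_c$. There are three cases.

\medskip\noindent
\emph{(i) $\sigma>\sigma_c$.} The orbit lies below the stable branch and crosses $y=2$ at some $U_1<6$. Afterwards $U$ decreases, while $y$, $r$ and $w$ increase to $+\infty$. The true singularity is spacelike. The only maximum of $N$ is at $y=2$, so by \eqref{N} the solution is a black hole exactly when
\begin{equation}\label{bh1}
Q^2(2+U_1)^2>A\,U_1 .
\end{equation}
It then has two horizons, one on each side of the type (1) surface.

\medskip\noindent
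\emph{(ii) $\sigma<\sigma_c$.} The orbit lies above the stable branch, so it turns before $y=2$. It crosses $y=0$ at some $U_0$, passes once through the type (2) surface, and has $y\to-\infty$. By the proof of Theorem \ref{ThHor}, $r\to0$ and $w\to-\infty$. The only extrema of $N$ are at $y=0$ and $y=-2$, so there are between one and three horizons. The solution is a black hole exactly when
\begin{equation}\label{bh2}
Q^2U_0\ge A ,
\end{equation}
with equality in the extremal case. Solutions with $M\le0$ end in the same way and have one horizon.

\medskip\noindent
\emph{(iii) $\sigma=\sigma_c$.} The solution is a black hole when \eqref{bh1} holds with $U_1=6$. The type (1) surface is now at $s=\infty$, where Theorem \ref{ThB} does not apply. The fields nevertheless extend.

The stable manifold is an analytic curve, and it carries an analytic coordinate $\ell$ with $\dot\ell=-\mu\ell$. Take $\ell=e^{-\mu s}$ on our branch, and set $\nu=3/\mu$ and $V=\ell^{\nu-1}v$. The fields \eqref{sol} involve $v$ only through the form $\vartheta$ of \eqref{volume}, and
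\[
\vartheta=\ell^\nu dv=\ell\,dV+(1-\nu)V\,d\ell,\qquad d\vartheta=\nu\,d\ell\wedge dV\ne0 .
\]
So the solution continues analytically and non-degenerately to $\ell\le0$. The Killing field $\ell^{\nu-1}\partial_V$, by contrast, is not differentiable at $\ell=0$.

The continuation runs backwards along the other stable branch, which stays in $y>2$, $U>3y$. There $U$ grows at least exponentially, so $y\to\infty$. Also $dU/dy>2(y-2)$, so $U>6+(y-2)^2$. Since $Ak=2-(y-2)^2/2$, this gives $k+u>u/2$. Hence $r\to0$ and $w\to-\infty$. By \eqref{dw}, $w$ is monotonic along the whole curve, so exactly one horizon precedes the true singularity. The critical solution is therefore censored too.

\medskip
It remains to describe the range of $U_0$. The unstable branch with $y<2$ meets $y=0$ at a value $U_*$, estimated below. The backward orbit from $(0,U_0)$ with $U_0<U_*$ is trapped between this branch and the stable one. It cannot tend to the saddle, so it enters the triangle above and tends to the origin. Orbits do not cross, so $\sigma\mapsto U_0$ is an increasing bijection from $(0,\sigma_c)$ onto $(0,U_*)$.

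\subsection{The critical charge and the limit of screening}

\begin{theorem}\label{ThCap}
We have $3.7<\sigma_c<3.95$ and $12\le U_*\le12.5$. For every $A>0$, cases (i) and (ii) are separated by the charge
\begin{equation}\label{Q0}
Q_0=\sigma_c^{-1/6}\,(AM^4)^{1/6},\qquad 0.795<\sigma_c^{-1/6}<0.805,
\end{equation}
and the supremum of $|Q|/M$ over all black holes is
\begin{equation}\label{cap}
(U_*/\sigma_c)^{1/4}\in(1.32,\,1.36).
\end{equation}
\end{theorem}

\begin{proof}
\emph{Bounds on $\sigma_c$.} Put $\tau=U/y$ and $J=(y+U)^4/U^3$. From \eqref{quad},
\begin{equation}\label{J}
\dot y=y(3-\tau),\qquad \dot\tau=\tau(1+\tau-2y),\qquad d\ln J=\frac{2\,dy}{1+\tau}.
\end{equation}
At the origin $\tau\to0$ and $J\to\sigma$. At the saddle $\tau=3$, $J=512/27$, and the stable branch has $dy/d\tau=2/\mu$. Consider the curves
\[
Y_-(\tau)=\frac{24\tau^3}{(5\tau+3)^2},\qquad Y_+(\tau)=\frac{8\tau^2}{9(1+\tau)} .
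\]
They pass through the saddle with slopes $8/9$ and $5/6$. As $5/6<2/\mu<8/9$, the stable branch has $Y_-<y<Y_+$ near the saddle. On the respective curves, for $0<\tau<3$,
\begin{align*}
\frac{d}{ds}\ln\frac{y}{Y_-}&=-\frac{2\tau(3-\tau)(3+26\tau-5\tau^2)}{(5\tau+3)^3}<0,\\
\frac{d}{ds}\ln\frac{y}{Y_+}&=\frac{(3-\tau)(2\tau^2+\tau+3)}{9(1+\tau)^2}>0 .
\end{align*}
No orbit can enter the strip between the curves, so the whole branch lies in it. In particular $\dot\tau>0$ on the branch, because $2Y_+<1+\tau$. Integrating \eqref{J} by parts gives
\[
\ln\frac{512}{27\sigma_c}=1+2\int_0^3\frac{y\,d\tau}{(1+\tau)^2}.
\]
Replacing $y$ by $Y_\mp$ and integrating, we obtain
\[
1.571<\frac{648}{25}\ln6-48\ln2-\frac{58}5<\ln\frac{512}{27\sigma_c}<\frac{32}9\ln2-\frac56<1.632 .
\]
This gives the bounds on $\sigma_c$, and with them \eqref{Q0}.

\emph{Bounds on $U_*$.} With $\eta=2-y$, the unstable branch solves
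\[
{\cal R}[U]\equiv(U-6+3\eta)\frac{dU}{d\eta}-2\eta U=0,\qquad U=6+\mu\eta+O(\eta^2).
\]
For $W_-=6+2\eta+\frac12\eta^2$ and $W_+=6+\frac52\eta+\frac38\eta^2$ we find
\[
{\cal R}[W_-]=-\tfrac12\eta(2-\eta)^2,\qquad {\cal R}[W_+]=\tfrac1{32}\eta(2-\eta)(28+15\eta).
\]
The branch starts between $W_-$ and $W_+$, and these signs keep it there for $0<\eta<2$. At $\eta=2$ this gives $12\le U_*\le12.5$. Thus $12/3.95<U_*/\sigma_c<12.5/3.7$, which gives the interval in \eqref{cap}.

\emph{The supremum.} For any black hole $Q^4/M^4=A/(\sigma Q^2)$. If $\sigma<\sigma_c$, this is at most the extremal value $U_0/\sigma$, by \eqref{bh2}. The extremal charge $\sqrt{A/U_0}$ decreases with $\sigma$. By the monotonicity proved in Section \ref{SecScreen}, $U_0/\sigma$ therefore increases with $\sigma$, and its supremum is $U_*/\sigma_c$.

If $\sigma\ge\sigma_c$, then \eqref{bh1} gives $Q^4/M^4<(2+U_1)^2/(\sigma U_1)$. For $0.54\le U_1\le6$ this is at most $12/\sigma_c\le U_*/\sigma_c$. For $U_1<0.54$ we use \eqref{J}, which gives $(2+U_1)^4/U_1^3\le e^4\sigma$. Then
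\[
\frac{Q^4}{M^4}<e^4\Big(\frac{U_1}{2+U_1}\Big)^2<2.5<\frac{U_*}{\sigma_c}. \qedhere
\]
\end{proof}

Equation \eqref{Q0} accounts for the values $Q_0\approx0.55$, $0.8$ and $1.2$ found in \cite{IS} at $M=1$ for $A=0.1$, $1$ and $12$.

\medskip
The bounds also bear on the minimal mass. Extremal black holes have $M^4=\sigma A^2/U_0^3$. This diverges as $\sigma\to0$ and tends to $\sigma_cA^2/U_*^3<(A/20)^2$ as $\sigma\to\sigma_c$. So extremal black holes exist for all $M^2\ge A/20$. Neutral ones require $M^2>A/(2e^2)\approx A/14.8$ \cite{KS}. The minimal mass is therefore not an increasing function of $|Q|$ over the whole range of charges.

\subsection{Negative branch}

For $A<0$ there is no rest point with $\beta>0$. Nor can $\beta\to+\infty$. That would require $u<3\beta$ throughout, and then
\[
\frac{d\ln u}{d\beta}=\frac{2(2+|A|\beta)}{3\beta-u}\geq\frac{2|A|}3
\]
would force $u$ above $3\beta$. By Theorems \ref{ThEnds} and \ref{ThHor}, \emph{every charged solution has $\beta\to-\infty$ and a Killing horizon}, whatever its mass. This contrasts with the vacuum solutions, which have no horizon at small mass \cite{KS}.

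Each solution crosses the type (1) surface exactly once. Beyond it, in the region not reached in \cite{IS}, $r\to\infty$, $w\to-\infty$ and $c^2<0$, so the true singularity is timelike. The derivative $\dot N$ changes sign at most twice at $y=-2$, once at $y=0$ and once at $y=2$. There are therefore at most five horizons.

Traced backwards, the orbit through $(\beta,u)=(1,3)/|A|$ stays in $0<u<3\beta$, so by (F3) it comes from the origin. Its label $\sigma_1$ is a pure number. Since $\beta$ has a single maximum, the type (2) surface is crossed twice if $\sigma>\sigma_1$ and is not met if $\sigma<\sigma_1$. The threshold charge $Q_1$ of \cite{IS} is thus exactly $(|A|M^4/\sigma_1)^{1/6}$.

%%%%%%%%%%%
\section{Summary}\label{SecSum}
%%%%%%%%%%%

The spherically symmetric electrovacuum equations of modified self-dual gravity reduce to the planar flow \eqref{flow}. For general $\Phi$ obeying \eqref{hyp} we have shown the following.

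\begin{enumerate}
\item Each pair $(M,Q)$ determines one asymptotically flat solution. Its fundamental fields are smooth at every horizon and non-metric singularity that its orbit meets, and $\beta$ has at most one extremum.
\item The absence of naked singularities at all masses and charges is equivalent to the explicit conditions of Theorem \ref{ThCens}. All polynomial modifications satisfy them.
\item An extremal horizon has radius $|Q|$, and at fixed radius and charge the mass strictly decreases with $\Phi$. Positive $\Phi$ screens the charge and negative $\Phi$ anti-screens it. For $\Phi\le0$ the bound $|Q|\le M$ extends to time-symmetric data without spherical symmetry.
\end{enumerate}

For the quadratic theory we have shown in addition:

\begin{enumerate}
\item For $A>0$ the type of interior is decided by $AM^4/Q^6$. The critical solution extends analytically, and its singularity lies behind a horizon.
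\item For $A>0$ the supremum of $|Q|/M$ over black holes is independent of $A$ and lies between $1.32$ and $1.36$. Some charged black holes are lighter than all neutral ones.
\item For $A<0$ every charged solution has a Killing horizon.
\end{enumerate}

The censorship established here is a property of the spherical electrovacuum solutions, as in \cite{IS}. We have not addressed their stability or their formation by collapse. Those questions require a coupling to massive matter and a treatment of the reality conditions away from spherical symmetry \cite{HKS}.

\end{document}
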